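\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{definition}{Definition}

\newcommand{\cc}{\textsf{Crowd-Cluster}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}

\title{Clustering with Side Information via Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazumdar and Saha studied how many same-cluster queries are needed to recover $k$ hidden clusters on $n$ vertices when a noisy similarity matrix is given for free. Their main theorem is a lower bound of order $k^2/\Delta$, where $\Delta$ is the symmetric divergence between the similarity distributions inside and across clusters. They complement it with nearly matching algorithms.

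We give short, self-contained proofs of both bounds. For the lower bound, we run the algorithm on a random clustering and on a copy with one vertex moved, and charge the first disagreement to the run that is told ``no''. For the upper bound, we query clusters in order of likelihood and sum a geometric series. The second argument also removes the logarithmic factors from their Las Vegas bound, which makes it tight.
\end{abstract}

\section{Introduction}

A set of $n$ vertices is divided into $k$ hidden clusters. An oracle will tell us whether any two chosen vertices share a cluster. We also see a similarity score for every pair, drawn from a distribution $f_+$ when the pair shares a cluster and from $f_-$ when it does not. How many queries do the scores save?

Mazumdar and Saha \cite{ms16} introduced this model for crowdsourced entity resolution, where the vertices are records, the scores come from a program, and each query is a paid human judgment. Without scores, $nk$ queries suffice: compare each vertex with one member of every cluster found so far. With scores, they showed that the cost is $k^2/\Delta$ up to a logarithmic factor, where $\Delta=D(f_+\|f_-)+D(f_-\|f_+)$. We give simpler proofs of their main lower bound \cite[Theorem~1]{ms16} and of the matching upper bound \cite[Theorem~4]{ms16}. Their results on faulty oracles and on rounds are not treated here.

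\subsection{Related Work}

The lower bound of \cite{ms16} views the placement of one vertex as a test among $k-1$ hypotheses. The same authors later replaced $\Delta$ by the smaller squared Hellinger distance, in a sketch \cite{ms17a} and then in full \cite[Theorem~2]{ms17b}. The latter is the simplest full treatment we know. It selects a rarely queried vertex, a reference hypothesis, a set of rarely queried clusters and a set of rarely output clusters. It then intersects these choices, and separates executions according to whether they use the scores. The delicate point is that being rarely queried depends on the hypothesis. Our proof makes none of these selections.

Our hard instance, with $k-1$ clusters of size about $1/\Delta$, is a randomized form of the one in \cite{ms16}. Charging a distinguishing query to whichever of two related inputs makes it unlikely is the idea of Aaronson's relational adversary method \cite{aar}, the classical counterpart of a method of Ambainis. We use it as a direct coupling, which accommodates the free scores. The final use of Jensen's inequality is in the style of Bretagnolle and Huber \cite{bh}.

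Inserting vertices one at a time is standard \cite{dkmr,vbd}, and \cite{ms17a} analyzes such a heuristic by summing over the growing cluster sizes. Likelihood ratios in record linkage go back to Fellegi and Sunter \cite{fs}. Our estimate for a wrong guess is the Bhattacharyya bound; see Ar{\i}kan \cite{ari} for guessing in order of likelihood. For unknown distributions we use multiplicative weights \cite{lw,fsc}. Everything we need from these sources is proved below.

\subsection{Results and Techniques}

\begin{problem}[\cc{} with perfect oracle and side information \cite{ms16}]
An unknown clustering $\cC$ partitions $[n]$ into nonempty sets $V_1,\dots,V_k$. A pair of vertices is \emph{joined} if it lies in one cluster and \emph{separated} otherwise. The algorithm receives $W=(w_{u,v})$, with one independent entry per unordered pair, of law $f_+$ for joined pairs and $f_-$ for separated pairs. It adaptively queries pairs, receiving $+1$ for joined and $-1$ for separated, and must output $\cC$.
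\end{problem}

We write $h=1-\int\sqrt{f_+f_-}$ for the squared Hellinger distance. A Las Vegas algorithm is one that is correct with probability $1$.

\subsubsection{Lower Bounds}

A \emph{$(T,s)$-algorithm} is one that, on every clustering with $k$ clusters, makes at most $T$ queries in expectation and is correct with probability at least $s>0$. It may be randomized and may know $k$, $f_+$ and $f_-$. The distributions may be discrete or continuous.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $3\le k<n$ and $0<\Delta<\infty$. Every $(T,s)$-algorithm satisfies
\[
4T+1\ \ge\ \frac{s}{12}\,e^{-(\Delta+2)/s}\,\min\Big\{nk,\frac{k^2}{\Delta}\Big\}.
\]
Thus for $\Delta=O(1)$, any constant success probability requires $\Omega(\min\{nk,k^2/\Delta\})$ queries. (Proof in Sec.~\ref{sec:lb}.)
\end{theorem}

The case $s=9/10$ is \cite[Theorem~1]{ms16}. That theorem is printed as $\Omega(k^2/\Delta)$ with no range for the parameters. Its proof assumes that $k$ is large, that $(k-1)\lfloor1/\Delta\rfloor<n$, and that $\lfloor 1/\Delta\rfloor\ge2$, all of which Theorem~\ref{thm:main} covers. The statement is false without the minimum, the condition on $k$, or some upper limit on $\Delta$; examples are at the end of Sec.~\ref{sec:lb}.

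Changing only the last step gives the later Hellinger form \cite[Theorem~2]{ms17b}.

\begin{theorem}\label{thm:hel}
Let $3\le k<n$ and $0<h\le\frac1{16}$. Every $(T,\frac56)$-algorithm satisfies $4T+1\ge\frac1{96}\min\{nk,k^2/(16h)\}$. (Proof in Sec.~\ref{sec:lb}.)
\end{theorem}

\begin{corollary}\label{cor:lv}
Let $3\le k<n$ and $0<\Delta=O(1)$. Every Las Vegas algorithm needs $\Omega(n+\min\{nk,k^2/\Delta\})$ expected queries. (Proof in Sec.~\ref{sec:lb}.)
\end{corollary}

The idea is as follows. Suppose one of $m$ vertices moves to a random other cluster. A query answered $+1$ detects the move with probability of order $1/m$, since it is enough that an endpoint leaves. A query answered $-1$ detects it with probability only $O(1/(mk))$, since the endpoint must also land in one particular cluster. But when the two clusterings answer a query differently, one of them answers $-1$. If they play symmetric roles, we can always use the smaller probability. So $\Omega(mk)$ queries are needed as long as $W$ hides the move, which it does for $m$ up to about $k/\Delta$.

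\subsubsection{Upper Bounds}

\begin{theorem}\label{thm:ub}
Let $h>0$. The following algorithms exist. None of them knows $k$, and none makes more than $nk$ queries.
\begin{enumerate}
\item[(a)] For known $f_\pm$, a Las Vegas algorithm with at most $n-k+\binom k2/h$ expected queries.
\item[(b)] For unknown pmfs $f_\pm$ on $q$ points, a Las Vegas algorithm with at most $n+2k^2/h+16qk\ln(8n^4)$ expected queries. For constant $q$ this is $O(n+k^2/h)$.
\item[(c)] For known $f_\pm$, a Monte Carlo algorithm with error at most $1/n$ and $O(k^2\log n/h)$ queries.
\end{enumerate}
(Proof in Secs.~\ref{sec:ub} and~\ref{sec:known}.)
\end{theorem}

In \cite[Theorem~4]{ms16}, all masses of $f_+$ and $f_-$ are at least a constant $\epsilon$. Then $q\le1/\epsilon$ and $1/h=O(1/\Delta)$, by \eqref{eq:eps} below. So (c) gives their Monte Carlo bound, and (b) improves their Las Vegas bound from $O(n\log n+k^2\log n/\Delta)$ to $O(n+k^2/\Delta)$. With Corollary~\ref{cor:lv}, the Las Vegas complexity under their hypothesis is
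\[
\Theta\big(n+\min\{nk,\ k^2/\Delta\}\big)\qquad(3\le k<n),
\]
whether or not $k$ and $f_\pm$ are known. Both logarithms are still present in \cite{ms17b}. That paper also has a Monte Carlo algorithm for unknown $f_\pm$, which we do not reprove.

\section{Organization}

Section~\ref{sec:tools} recalls a few standard facts. Section~\ref{sec:lb} proves the main theorem and the other lower bounds. The algorithms, in Sections~\ref{sec:ub} and~\ref{sec:known}, can be read independently of it.

\section{Information Theory Toolbox}\label{sec:tools}

We identify distributions with their densities under a common measure. The divergence is $D(P\|Q)=\int P\ln(P/Q)$. Let $P_\cC$ denote the density of $W$ under the clustering $\cC$.

\begin{definition}[Maximal Coupling]
Draw $X\sim P$. With probability $\min\{1,Q(X)/P(X)\}$ set $Y=X$. Otherwise draw $Y$ from the density proportional to $\max\{Q-P,0\}$.
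\end{definition}

Then $Y\sim Q$. Factoring $P-Q=(\sqrt P-\sqrt Q)(\sqrt P+\sqrt Q)$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:tv}
\Pr(X\ne Y)=\frac12\int|P-Q|\le\sqrt{1-\Big(\int\sqrt{PQ}\Big)^2}.
\end{equation}
If $f_+$ and $f_-$ are pmfs on a common set with all masses at least $\epsilon$, then
\begin{equation}\label{eq:eps}
\Delta=\sum(f_+-f_-)(\ln f_+-\ln f_-)\le\frac1\epsilon\sum(f_+-f_-)^2\le\frac4\epsilon\sum\big(\sqrt{f_+}-\sqrt{f_-}\big)^2=\frac{8h}\epsilon\le\frac8\epsilon .
\end{equation}
The proof of Theorem~\ref{thm:main} needs neither inequality.

\section{\cc{} with Perfect Oracle}

\subsection{Lower Bound}\label{sec:lb}

We first construct the two clusterings.

\begin{lemma}\label{lem:pair}
Let $3\le k<n$ and $a>0$. There are an integer $N\ge\frac1{12}\min\{nk,ak^2\}$ and random clusterings $\cC,\cC'$, each with exactly $k$ clusters, such that:
\begin{enumerate}
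\item[(i)] $(\cC,\cC')$ and $(\cC',\cC)$ have the same law;
\item[(ii)] given $\cC$, the clustering $\cC'$ is uniform among $N$ possibilities, and each pair separated in $\cC$ is joined in at most two of them;
\item[(iii)] the expected number of pairs joined in $\cC$ and separated in $\cC'$ is at most $a+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $k\le n/2$. Fix $k-1$ \emph{anchor} vertices, lying in different clusters, and $m=\min\{n-k,\lceil a(k-1)\rceil\}$ \emph{free} vertices. The remaining vertices, at least one, form the $k$th cluster. To obtain $\cC$, attach each free vertex to an independent uniform anchor. To obtain $\cC'$, move a uniform free vertex to a uniform different anchor. The number of moves is $N=m(k-2)\ge\frac12\min\{n,ak\}\cdot\frac k3$.

Every move can be undone, and all possible pairs $(\cC,\cC')$ are equally likely, which gives (i). A separated pair $u,v$ becomes joined only if $u$ moves to the cluster of $v$ or $v$ to that of $u$, which gives (ii). The moved vertex leaves its anchor and, on average, $(m-1)/(k-1)\le a$ free vertices, which gives (iii).

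If $k>n/2$, fix one cluster of $n-k$ vertices and divide the other $k$ vertices into one pair and $k-2$ singletons. Take a uniform pair for $\cC$ and a uniform different pair for $\cC'$. Then (i)--(iii) are immediate, and $N=\binom k2-1=(k+1)(k-2)/2\ge nk/12$.
\end{proof}

Given $(\cC,\cC')$, draw $(W,W')$ from the maximal coupling of $P_\cC$ and $P_{\cC'}$. Run a $(T,s)$-algorithm on $(\cC,W)$ and on $(\cC',W')$ with the same coins $\omega$, drawn independently of everything else. Let $\cE$ be the event that the first run is correct.

\begin{lemma}\label{lem:key}
$\Pr(\cE\text{ and }W=W')\le(4T+1)/N$.
\end{lemma}

\begin{proof}
Call a run \emph{lucky} if it queries a pair that is separated in its own clustering and joined in the other one.

The first run is determined by $(\cC,W,\omega)$. Given these, $\cC'$ is still uniform among its $N$ possibilities, because the law of $W$ given $(\cC,\cC')$ depends only on $\cC$. By (ii) and a union bound over its queries, the first run is lucky with probability at most $2T/N$. It outputs $\cC'$ with probability at most $1/N$. By (i), the tuples $(\cC,\cC',W,\omega)$ and $(\cC',\cC,W',\omega)$ have the same law. So the second run is lucky with probability at most $2T/N$ and outputs $\cC$ with probability at most $1/N$.

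If $W=W'$, the runs coincide until some query receives two different answers, and then the run that receives $-1$ is lucky. If there is no such query and $\cE$ holds, the second run outputs $\cC$. These three possibilities have total probability at most $(2T+2T+1)/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a=1/\Delta$. Let $Z=\ln\big(P_\cC(W)/P_{\cC'}(W)\big)$ and $Z^+=\max\{Z,0\}$. Given $(\cC,\cC',W,\omega)$, the coupling sets $W'=W$ with probability $e^{-Z^+}$.

A pair joined only in $\cC$ contributes $D(f_+\|f_-)$ to $\E[Z\mid\cC,\cC']$. A pair joined only in $\cC'$ contributes $D(f_-\|f_+)$, and other pairs contribute nothing. By (i) and (iii), $\E Z\le(a+1)\Delta=\Delta+1$. Since $Z^+\le Z+e^{-Z}$ and $\E e^{-Z}\le1$, we get $\E Z^+\le\Delta+2$. As $\Pr(\cE)\ge s$, it follows that $\E[Z^+\mid\cE]\le(\Delta+2)/s$. Lemma~\ref{lem:key} and Jensen's inequality now give
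\[
\frac{4T+1}{N}\ \ge\ \Pr(\cE)\,\E\big[e^{-Z^+}\mid\cE\big]\ \ge\ s\,e^{-(\Delta+2)/s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hel}]
Take $a=1/(16h)$. If $\cC$ and $\cC'$ disagree on $d$ pairs, then $\int\sqrt{P_\cC P_{\cC'}}=(1-h)^d$. By (i) and (iii), $\E d\le2(a+1)$. So \eqref{eq:tv} gives
\[
\Pr(W\ne W')\le\E\sqrt{2dh}\le\sqrt{4h(a+1)}\le1/\sqrt2 .
\]
By Lemma~\ref{lem:key}, $(4T+1)/N\ge\frac56-\frac1{\sqrt2}>\frac18$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lv}]
Since $\Delta<\infty$, all the $P_\cC$ have the same null sets. So for almost every $(W,\omega)$ the algorithm is correct against the oracle of every clustering with $k$ clusters. It must then query every vertex that is not a singleton, since moving an unqueried one to another cluster would leave the run unchanged. Hence $T\ge(n-k+1)/2\ge1$. Theorem~\ref{thm:main} gives $T=\Omega(\min\{nk,k^2/\Delta\})$, and in particular $T=\Omega(k)$. Adding these bounds proves the claim.
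\end{proof}

\paragraph*{The range of the parameters.}
None of the three qualifications in Theorem~\ref{thm:main} can be dropped.
\begin{itemize}
\item The minimum is needed because $nk$ queries always suffice.
\item For $k=1$ or $k=n$ there is only one clustering. For $k=2$, let $f_\pm$ be nearly fair coins with $h=4\ln n/n$, so that $\min\{nk,k^2/\Delta\}\to\infty$ by \eqref{eq:eps}. A wrong bipartition arises by moving $j\le n/2$ vertices, which changes at least $jn/2$ pairs. By Markov's inequality for the square root of the likelihood ratio, maximum likelihood with no queries errs with probability at most $\sum_{j\ge1}n^j(1-h)^{jn/2}=O(1/n)$.
\item Let $k=\lfloor n/2\rfloor$, and let $w_{u,v}$ be the indicator that $u,v$ are joined, flipped with probability $n^{-3}$. Then $\Delta=\Theta(\log n)$ and $k^2/\Delta\to\infty$, yet $W$ itself displays the clustering with probability at least $1-1/n$.
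\end{itemize}

\subsection{Upper Bound}\label{sec:ub}

A \emph{rule} is a function $r$ from similarity values to $[0,\infty]$. It scores a vertex $v$ against a set $A$ by $S(v,A)=\prod_{u\in A}r(w_{u,v})$.

\begin{algorithm}[ht]
\caption{Insertion with a rule $r$}\label{alg}
\begin{algorithmic}[1]
\State Start with the single group $\{1\}$.
\For{$v=2,\dots,n$}
\State Sort the groups $A$ by decreasing $S(v,A)$, breaking ties by least member.
\State In that order, query $v$ with one member of each group until an answer is $+1$.
\State Add $v$ to that group. If all answers are $-1$, open the group $\{v\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

Whatever the rule, the groups after step $v$ are the nonempty sets $V_i\cap[v]$. So Algorithm~\ref{alg} is always correct, makes at most $nk$ queries, and receives exactly $n-k$ positive answers.

\begin{lemma}\label{lem:geo}
Suppose $\E_{f_-}[r]\le1-\gamma$ and $\E_{f_+}[1/r]\le1-\gamma$, where $\gamma>0$. Then Algorithm~\ref{alg} receives at most $\binom k2/\gamma$ negative answers in expectation.
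\end{lemma}

\begin{proof}
Fix two clusters and count the queries between them. The first vertex of the cluster that appears later makes one, and earlier vertices make none. Any subsequent vertex $v$ of either cluster finds its own group $A$ and the other group $A'$ present. It queries $A'$ only if $S(v,A')\ge S(v,A)$. The sets $A,A'$ do not depend on $W$, so by Markov's inequality and independence this has probability at most
\[
\E\big[S(v,A')/S(v,A)\big]\le(1-\gamma)^{|A|+|A'|}.
\]
(The hypotheses make the numerator finite and the denominator positive almost surely.) The exponent is at least $2$ and increases by one with each such $v$. So the expected count is at most $1+\sum_{t\ge2}(1-\gamma)^t\le1/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(a)]
Take $r=\sqrt{f_+/f_-}$. Both expectations in Lemma~\ref{lem:geo} equal $1-h$.
\end{proof}

When $f_\pm$ are unknown we learn a rule as we go. Once $v$ is placed, we can compute without further queries the number $\ell_v(r)$ of negative answers that any rule $r$ would have cost at that step.

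\begin{proof}[Proof of Theorem~\ref{thm:ub}(b)]
Let $B=8n^4$. Let $\cR$ consist of all maps from the values occurring in $W$ to $\{\sqrt{i/j}:i,j\in[B]\}$, so $|\cR|\le B^{2q}$. Let $K$ be the number of groups before the current step, rounded up to a power of two. Give every rule weight $1$ at the start and whenever $K$ changes. Run Algorithm~\ref{alg}, drawing the rule for step $v$ in proportion to its weight. After the step, multiply the weight of each $r$ by $2^{-\ell_v(r)/K}$.

Fix $W$. This fixes all costs and weights. Let $\bar\ell_v$ be the expected cost of the rule drawn at step $v$. Since $2^{-x}\le1-x/2$ on $[0,1]$, that step multiplies the total weight by at most $e^{-\bar\ell_v/(2K)}$. Over the steps with a given $K$, every $r\in\cR$ therefore satisfies
\[
2^{-\sum\ell_v(r)/K}\le|\cR|\,e^{-\sum\bar\ell_v/(2K)},
\qquad\text{so}\qquad
\sum\bar\ell_v\le2\sum\ell_v(r)+2K\ln|\cR| .
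\]
The distinct values of $K$ add up to less than $4k$. Hence over the whole run
\begin{equation}\label{eq:regret}
\sum_v\bar\ell_v\le2\sum_v\ell_v(r)+16qk\ln B .
\end{equation}

It remains to exhibit one good rule. We may assume $q\le n$ and $h\ge1/n$, since otherwise the claimed bound exceeds $nk$. Round each mass of $f_\pm$ up to a positive multiple of $1/B$, obtaining $g_\pm\le1$, and put $r=\sqrt{g_+/g_-}$. This rule does not depend on $W$, and its restriction to the values in $W$ lies in $\cR$. Since $f_\pm\le g_\pm$ and $g_+g_-\le f_+f_-+2/B$, both $\E_{f_-}[r]$ and $\E_{f_+}[1/r]$ are at most
\[
\sum\sqrt{g_+g_-}\le1-h+q\sqrt{2/B}\le1-h/2 .
\]
Average \eqref{eq:regret} over $W$, apply Lemma~\ref{lem:geo} with $\gamma=h/2$, and add the $n-k$ positive answers. For constant $q$, use $k\ln n\le k^2+\ln^2n=O(k^2/h+n)$.
\end{proof}

\section{\cc{} with Known $f_+,f_-$: Monte Carlo}\label{sec:known}

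As in \cite[Section~5]{ms16}, we avoid the additive $n$ by trusting the scores once a group is large.

\begin{proof}[Proof of Theorem~\ref{thm:ub}(c)]
Take $r=\sqrt{f_+/f_-}$ and $M=\lceil3\ln n/h\rceil$. Call a group \emph{full} if it has $M$ members. Modify step $v$ of Algorithm~\ref{alg} as follows. If a full group $A$ has $S(v,A)\ge1$, set $v$ aside to be output with $A$, and make no query. Otherwise insert $v$ as before, and halt with failure if it lands in a group that was already full. The groups are always subsets of distinct clusters. So at most $kM+1$ vertices are inserted, and at most $k(kM+1)$ queries are made.

For each cluster $V_i$ with at least $M$ vertices, let $U_i$ be its first $M$ vertices. For $v\notin U_i$, consider the test that declares $v\in V_i$ exactly when $S(v,U_i)\ge1$. By Markov's inequality, applied to $S$ if $v\notin V_i$ and to $1/S$ if $v\in V_i$, it errs with probability at most $(1-h)^M\le n^{-3}$. There are at most $n^2$ tests, so with probability at least $1-1/n$ all are right. In that event, by induction on $v$, every full group is some $U_i$, the algorithm does not fail, and every vertex is placed correctly.
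\end{proof}

\end{document}
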